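\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\plc}{\mathbb{C}\mathbb{P}^2}
\newcommand{\drc}{\mathbb{C}\mathbb{P}^1}
\newcommand{\plr}{\mathbb{R}\mathbb{P}^2}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\pr}{pr}

\title[Topological types of monotone Lagrangian surfaces]{The topological types of monotone Lagrangian surfaces in~$\plc$ and~$\drc\times\drc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed surfaces have a monotone Lagrangian embedding in~$\plc$ or in~$\drc\times\drc$, in each mod~$2$ homology class. Monotonicity turns out to impose no restriction beyond being Lagrangian, so that the genus is unbounded. We also prove that any two monotone Lagrangian surfaces of negative Euler characteristic intersect.
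\end{abstract}

\maketitle

\section{Introduction}

Two copies of~$\plr$ in~$\plc$ which differ by a generic unitary transformation meet in three points. Polterovich's surgery~\cite{Po} at these points produces a Lagrangian embedding of~$N_6$, where~$N_k$ denotes the connected sum of~$k$ real projective planes. The surgery also creates new loops, and the areas of the disks they bound depend on the relative position of the two planes.

Throughout, $X$ is~$\plc$ or~$\drc\times\drc$, with its standard symplectic form scaled so that~$[\omega]=c_1(X)$. A line in~$\plc$ then has area~$3$, and each factor of~$\drc\times\drc$ has area~$2$. A closed connected Lagrangian surface~$L\subset X$ with Maslov class~$\mu_L$ is \emph{monotone} if
$$\int_u\omega=\tfrac12\,\mu_L(u)\qquad\text{for all }u\in H_2(X,L).$$
By controlling the areas in the surgery, Abreu and Gadbled~\cite{AG} obtained a monotone~$N_6$ in~$\plc$ and a monotone~$N_{10}$ in~$\drc\times\drc$. Both are null-homologous mod~$2$. The real projective plane is monotone, and there is a monotone Klein bottle in~$\drc\times\drc$ (see~\cite{Ev}). To our knowledge, these are the only non-orientable types for which a monotone embedding in~$X$ has been recorded. Keating~\cite{Ke} has constructed monotone surfaces of large genus in affine hypersurfaces, but there the hypersurface grows with the genus.

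Much more is known without the monotonicity condition. For a class~$A\in H_2(X;\zz/2)$, let~$\mathcal P(A)\in\zz/4$ be the square of any integral lift of~$A$. Audin~\cite{Au} proved that a Lagrangian~$N_k$ in the class~$A$ satisfies~$2-k\equiv\mathcal P(A)\pmod 4$. Shevchishin~\cite{Sh} and Nemirovski~\cite{Ne} proved that a Lagrangian Klein bottle in~$X$ has non-zero class. Constructions go back to Givental~\cite{Gi}; see also~\cite{DHL,Ma,Mi,FW}. The genus can always be raised by~$4$ inside a small ball, but this creates disks of small positive area and destroys monotonicity. We show that every type has a monotone representative all the same.

\begin{thmintro}\label{thm:main}
Let~$A\in H_2(X;\zz/2)$ and~$k\geq1$. There is a monotone Lagrangian embedding of~$N_k$ in~$X$ in the class~$A$ if and only if
$$2-k\equiv\mathcal P(A)\pmod 4\qquad\text{and}\qquad(k,A)\neq(2,0).$$
In particular, $N_k$ has a monotone Lagrangian embedding in~$\plc$ exactly when~$k\equiv1,2\pmod4$ and~$k\neq2$, and in~$\drc\times\drc$ exactly when~$k$ is even.
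\end{thmintro}

The surfaces are again obtained by surgery. Each double point imposes one equation on areas, and we have to solve arbitrarily many of these equations in a fixed manifold. We let one Lagrangian spiral tightly around a torus, so that it meets a second Lagrangian many times and the equations hold up to small errors. The sheets of the spiral are then too close to each other for the errors to be corrected one at a time. The main step is a shear which separates the sheets near the intersection points, by a distance independent of the tightness of the spiral, and leaves the errors unchanged.

These surfaces are nevertheless rigid.

\begin{thmintro}\label{thm:rigid}
Any two monotone Lagrangian surfaces of negative Euler characteristic in~$X$ intersect. In particular, no symplectomorphism displaces such a surface from itself. Moreover, such a surface meets every symplectically embedded closed ball of capacity greater than~$3/2$.
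\end{thmintro}

Here the capacity of a ball of radius~$r$ is~$\pi r^2$. The constant~$3/2$ is the one found by Biran~\cite{Bi} for~$\plr$. The proof follows the neck-stretching method of Cieliebak and Mohnke~\cite{CM}, whose general estimate for balls gives the bound~$5/2$ for these surfaces in~$\plc$.

Section~\ref{sec:models} contains the local models for the surgery and for the spiral. In Section~\ref{sec:torus} the spiralling Lagrangian is a torus. In Section~\ref{sec:sphere} it is a sphere, and we complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid} and is independent of the constructions.

\section{The local models}\label{sec:models}

\subsection{Potentials and defects}

We first express monotonicity as the exactness of a $1$-form. This is a familiar device; compare the balanced curves of~\cite{Se}.

Let~$\Lambda(X)\to X$ be the bundle of unoriented Lagrangian planes. The square of the determinant maps~$\Lambda(X)$ to the unit circle bundle of~$(\Lambda^2_\cc TX)^{\otimes2}$. The standard K\"ahler--Einstein metric gives a connection form on this circle bundle, with integral~$1$ on the fibres and differential~$-2\omega$. Let~$\Theta$ be~$-\frac12$ times its pull-back to~$\Lambda(X)$. Then~$d\Theta$ is the pull-back of~$\omega$. By Stokes' formula, a loop~$\ell$ of Lagrangian planes along the boundary of a disk~$u$ satisfies
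\begin{equation}\label{eq:period}
\int_\ell\Theta=\int_u\omega-\tfrac12\,\mu(u,\ell).
\end{equation}
A \emph{potential} of a Lagrangian immersion~$\Sigma\to X$ with Gauss map~$G:\Sigma\to\Lambda(X)$ is a function~$f$ on~$\Sigma$ such that~$df=G^*\Theta$. The form~$G^*\Theta$ is always closed. Since~$X$ is simply connected, \eqref{eq:period} shows that a connected embedded Lagrangian is monotone if and only if it has a potential.

Let~$l_0,l_1$ be transverse Lagrangian planes at a point. Choose linear symplectic coordinates in which~$l_0=\rr^2$ and~$l_1=i\rr^2$, and let~$\kappa(l_0,l_1)$ be the path
$$e^{it}\rr\times e^{-it}\rr,\qquad 0\leq t\leq\pi/2 .$$
The coordinates are unique up to~$GL_2(\rr)$, which retracts onto~$O(2)$, and~$\det^2$ is constant along the path. Hence the homotopy class of~$\kappa(l_0,l_1)$ is well defined, and~$\kappa(l_1,l_0)$ is its reverse.

In suitable unitary coordinates, any transverse pair is~$\rr^2$, $e^{i\alpha}\rr\times e^{i\beta}\rr$ with~$\alpha,\beta\in(0,\pi)$. Then~$\kappa$ is represented by~$e^{it\alpha}\rr\times e^{it(\beta-\pi)}\rr$, $0\leq t\leq1$. If the two planes have the same~$\det^2$, then~$\alpha+\beta=\pi$. So in~$\cc^2$,
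\begin{equation}\label{eq:samephase}
{\det}^2(l_0)={\det}^2(l_1)\quad\Longrightarrow\quad\int_{\kappa(l_0,l_1)}d\arg{\det}^2=0 .
\end{equation}

Suppose that two Lagrangian sheets~$L_0,L_1$ with potentials~$f_0,f_1$ meet transversally at~$x$. The \emph{defect} at~$x$ is
$$\delta(x)=f_0(x)+\int_{\kappa(T_xL_0,T_xL_1)}\Theta-f_1(x).$$
It changes sign when the sheets are exchanged. If~$L_0$ and~$L_1$ are connected, the difference of the defects at two points is the integral of~$\Theta$ over a loop. By~\eqref{eq:period}, this difference is invariant under symplectomorphisms.

We call a closed immersed Lagrangian surface with a potential \emph{defect-free} if all its multiple points are transverse double points of defect zero. Its domain may be disconnected.

\subsubsection*{The toric formula}
We use action-angle coordinates~$(p,\theta)$, with~$\theta\in\rr^2/\zz^2$ and~$\omega=\sum dp_j\wedge d\theta_j$. The moment polytope is~$\{p_1,p_2\geq-1,\ p_1+p_2\leq1\}$ or~$[-1,1]^2$, and the fibre~$T_0=\{p=0\}$ is monotone. Over the open orbit, compute~$\det^2$ in the coordinates~$p_j+i\theta_j$ and set
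$$\Theta^{\tor}=p_1\,d\theta_1+p_2\,d\theta_2-\frac1{4\pi}\,d\arg{\det}^2 .$$
The form~$\Theta-\Theta^{\tor}$ is closed. Its periods vanish on the fibres of~$\Lambda(X)$ and on the Gauss lifts of loops in~$T_0$. It is therefore equal to~$d\psi$, and by averaging we may take~$\psi$ invariant under the torus action. Over the open orbit, defects can be computed with~$\Theta^{\tor}$ and~$f^{\tor}=f-\psi\circ G$ in place of~$\Theta$ and~$f$.

\subsubsection*{The variation of the defect}

\begin{lem}\label{lem:variation}
Let~$L_0$ be fixed, with a potential. Let~$\iota_t:\Sigma\to X$ be Lagrangian embeddings such that~$\omega(\partial_t\iota_t,d\iota_t\,\cdot)=dH_t$ for functions~$H_t$ on~$\Sigma$. Any potential of~$\iota_0$ extends to a family of potentials of the~$\iota_t$ such that
$$\frac{d}{dt}\,\delta(x_t)=-H_t(x_t)$$
along every path~$x_t$ of transverse intersection points of~$L_0$ and~$\iota_t(\Sigma)$.
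\end{lem}

\begin{proof}
Let~$G_t$ be the Gauss maps. Cartan's formula gives~$\partial_tG_t^*\Theta=d\bigl(H_t+\Theta(\partial_tG_t)\bigr)$, so we obtain potentials by integrating~$H_t+\Theta(\partial_tG_t)$ in~$t$. Let~$l_0(t),l_1(t)\in\Lambda(X)$ be the two tangent planes at~$x_t$. The three terms of~$\delta(x_t)$ have derivatives
$$\Theta(\dot l_0),\qquad\Theta(\dot l_1)-\Theta(\dot l_0),\qquad-\Theta(\dot l_1)-H_t(x_t).$$
The second one follows from Stokes' formula: the surface swept out by the paths~$\kappa$ projects to a curve in~$X$, so~$d\Theta$ vanishes on it.
\end{proof}

\subsection{The surgery at a double point of defect zero}

We use Polterovich's handle with a correction of the area. The same correction is used, for instance, in~\cite{Va}.

\begin{lem}\label{lem:surgery}
Let~$\Sigma\to X$ be defect-free, with connected image and~$d$ double points. Then there is a monotone embedded Lagrangian surface in the same mod~$2$ homology class, with Euler characteristic~$\chi(\Sigma)-2d$.
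\end{lem}

\begin{proof}
Around a double point, choose a small Darboux ball in which the sheets are~$\rr^2$ and~$i\rr^2$. Over this ball, $\Theta$ differs by an exact form from
$$\frac12\sum_j\operatorname{Im}(\bar z_j\,dz_j)-\frac1{4\pi}\,d\arg{\det}^2 .$$
We work with this form and modify the potential accordingly. The potential is then constant on each sheet, and the two constants agree because the defect is zero.

Take a small embedded curve~$\gamma$ in the sector~$-\frac\pi4<\arg z<\frac{3\pi}4$ of~$\cc\setminus\{0\}$ as follows. It comes in along the positive real axis, makes a bulge below this axis, rounds off the corner of the first quadrant, and leaves along the positive imaginary axis. Give the bulge the same area as the corner that is cut off, so that~$\int\operatorname{Im}(\bar\gamma\,d\gamma)=0$. Replace the two sheets by the embedded Lagrangian annulus
$$\{\gamma(t)\,\xi\mid\xi\in\rr^2,\ |\xi|=1\}.$$
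The Gauss map of the annulus pulls our form back to
$$\frac12\operatorname{Im}(\bar\gamma\,d\gamma)-\frac1{2\pi}\,(d\arg\gamma+d\arg\gamma').$$
This form involves only~$t$. Its total integral is zero, since~$\arg\gamma$ varies by~$\pi/2$ and~$\arg\gamma'$ by~$-\pi/2$. Hence the potential extends over the annulus.

Each such surgery lowers the Euler characteristic by~$2$. It takes place in a ball, so it preserves the mod~$2$ class.
\end{proof}

\subsection{A spiral around a torus}\label{sec:spiral}

Let~$Z$ be a level set of the moment map of a Hamiltonian circle action on~$X$, and let~$\pr:Z\to S$ be the quotient map. We assume that~$S$ is a sphere made of two poles~$h=\pm1$ and an annulus with coordinates~$(s,h)\in\rr/\zz\times(-1,1)$. We also assume that the action is free over the annulus, with reduced form~$dh\wedge ds$. Then
$$T=\pr^{-1}\{h=0\}$$
is a Lagrangian torus.

Fix~$m\in\{1,2\}$ and an integer~$n\geq1$, and put~$\nu=n/m$. A \emph{profile} is a family of smooth non-decreasing functions~$\tau_\eps:\rr\to[0,\nu]$, for small~$\eps>0$, such that:
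\begin{itemize}
\item $\tau_\eps$ is locally constant outside~$[-2\eps,2\eps]$;
\item $\tau_\eps$ is affine on an interval~$I_\eps$, and the endpoints of~$\tau_\eps(I_\eps)$ tend to~$0$ and~$\nu$ as~$\eps\to0$.
\end{itemize}
The slope on~$I_\eps$ then tends to infinity. Let~$c_\eps\subset S$ be the closure of~$\{s\in\tau_\eps(h)+\frac1m\zz\}$. We call
$$M_\eps=\pr^{-1}(c_\eps)$$
the \emph{spiral}. It has~$m$ strands, each of which makes about~$\nu$ turns close to~$T$.

\begin{prop}\label{prop:spiral}
Let~$L_0$ be defect-free and transverse to~$T$. Assume that~$L_0\cap T$ lies over~$\{s\in\frac1m\zz\}$ and contains no double point of~$L_0$. Assume that, for small~$\eps$, the spiral~$M_\eps$ is a smooth Lagrangian surface which is transverse to~$L_0$, avoids its double points, and has a potential such that:
\begin{enumerate}
\item[(i)] the defects at the points of~$L_0\cap M_\eps$ tend to zero uniformly as~$\eps\to0$;
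\item[(ii)] the points of~$L_0\cap M_\eps$ where~$\tau_\eps(h)<\frac14$ all have the same defect, and so do those where~$\tau_\eps(h)>\nu-\frac14$.
\end{enumerate}
Then for small~$\eps$ there is a Lagrangian~$M$, Hamiltonian isotopic to~$M_\eps$, such that~$L_0\cup M$ is defect-free and~$\#(L_0\cap M)=\#(L_0\cap M_\eps)$.
\end{prop}

\begin{proof}
\emph{Step 1: coordinates near~$T$.}
Let~$y_1,\dots,y_l$ be the points of~$L_0\cap T$. Near~$y_i$, the surface~$L_0$ is transverse to~$Z$, and~$L_0\cap Z$ is an arc on which~$h$ is a coordinate.

Trivialise the circle bundle over the annulus, with fibre coordinate~$\vartheta^0\in\rr/\zz$. Along the $i$-th arc, write~$\vartheta^0=\vartheta_i+e_i(h)$ with~$e_i(0)=0$. Choose bump functions of~$(s,\vartheta^0)$ with disjoint supports, the $i$-th being equal to~$1$ near~$y_i$. For each~$i$, subtract from~$\vartheta^0$ the product of~$e_i(h)$ and the $i$-th bump function. For small~$|h|$, the resulting function~$\vartheta$ is still a coordinate on each orbit, and it equals~$\vartheta_i$ on the $i$-th arc.

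Extend~$\vartheta$ to a neighbourhood of~$T$ in~$X$ so that~$\vartheta=\vartheta_i$ on~$L_0$ near~$y_i$. The Hamiltonian vector field of~$\vartheta$ is transverse to~$Z$, because~$d\vartheta$ does not vanish on the orbits. It is tangent to~$L_0$, because~$\vartheta$ is locally constant on this Lagrangian. Flowing from~$Z$ for a time~$q$ gives coordinates~$(s,h,\vartheta,q)$ on a neighbourhood~$U=\{|h|<r,\ |q|<r\}$ of~$T$. For small~$r$ we have
$$\omega=dh\wedge ds+dq\wedge d\vartheta,\qquad Z\cap U=\{q=0\},$$
$$L_0\cap U=\bigsqcup_i\{s=b_i(h),\ \vartheta=\vartheta_i\},$$
where the~$b_i$ are smooth and~$b_i(0)\in\frac1m\zz$.

\medskip
\emph{Step 2: the shear.}
Choose a smooth~$g:\rr/\zz\to\rr$ such that
$$g(\vartheta_i)=0,\qquad g'(\vartheta_i)\neq0\qquad\text{for all }i,$$
and a smooth function~$\rho(h)$ with compact support in~$(-r,r)$ and~$\rho(0)=1$. For~$0\leq k<m$ put~$\sigma_k=k(n+\frac1m)$. The intervals~$[\sigma_k,\sigma_k+\nu]$ are disjoint, and the strands of~$M_\eps$ are given by~$s=\sigma_k+\tau_\eps(h)$ modulo~$1$.

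Let~$\Phi_k$ be a primitive of~$\sigma_k+\tau_\eps$, and set
$$W_{k,t}(h,\vartheta)=\Phi_k\bigl(h+t\rho(h)g(\vartheta)\bigr).$$
In~$U$, replace the $k$-th strand by the Lagrangian graph~$s=\partial_hW_{k,t}$, $q=-\partial_\vartheta W_{k,t}$. Writing~$w=\tau_\eps(h+t\rho g)$, its equations are
\begin{equation}\label{eq:shear}
s=(\sigma_k+w)(1+t\rho'g),\qquad q=-t\,(\sigma_k+w)\,\rho\,g' .
\end{equation}
This is the original strand when~$t=0$, and also wherever~$h\notin\operatorname{supp}\rho$.

Since~$0\leq w\leq\nu$, there is a~$t_0>0$, \emph{independent of~$\eps$}, such that~$|q|\leq r/2$ and~$|t\sigma_k\rho'g|<\frac14$ for~$0\leq t\leq t_0$. Each strand is embedded, being a graph over~$(h,\vartheta)$. If~$m=2$, the $s$-coordinates of the two strands differ by~$\sigma_1(1+t\rho'g)\notin\zz$, so the strands stay disjoint. We thus have an exact Lagrangian isotopy, generated in the sense of Lemma~\ref{lem:variation} by
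$$H_t=-\partial_tW_{k,t}=-(\sigma_k+w)\,\rho\,g .$$

Recall that~$g$ vanishes on~$L_0\cap U$. The intersections of the $k$-th strand with the $i$-th sheet of~$L_0\cap U$ therefore correspond to the solutions of
\begin{equation}\label{eq:meet}
\sigma_k+\tau_\eps(h)\equiv b_i(h)\pmod 1,
\end{equation}
and they are transverse exactly when~$\tau_\eps'(h)\neq b_i'(h)$. Neither condition involves~$t$, and~$H_t$ vanishes at these points. So the isotopy preserves the number of intersection points, their transversality, their values of~$w$ and their defects.

Let~$M'_\eps$ be the surface at time~$t_0$. We extend~$w$ to all of~$M'_\eps$ by~$w=\tau_\eps(h)$ outside~$U$.

\medskip
\emph{Step 3: the sheets are separated along~$L_0$.}
Consider the pairs~$(z,a)\in L_0\times[0,\nu]$ which are limits of sequences~$(z_j,w(z_j))$, with~$z_j\in M'_{\eps_j}$ and~$\eps_j\to0$. They form a compact set~$C$. There are three cases.
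\begin{itemize}
\item Suppose~$z\notin U$. The shear takes place in a fixed compact subset of~$U$, so~$z\in Z$ and~$|h(z)|\geq r$. Then~$a=0$ or~$a=\nu$, according to the sign of~$h(z)$.
\item Suppose~$z\in U$ and~$h(z)\neq0$. Since~$z\in L_0$, we have~$g(\vartheta(z_j))\to0$, and the same conclusion holds.
\item Suppose~$z\in U$, $h(z)=0$, and~$z$ lies on the $i$-th sheet. We may assume that all~$z_j$ lie on one strand~$k$. Then~\eqref{eq:shear} gives
$$\sigma_k+a\equiv b_i(0)\pmod1,\qquad q(z)=-t_0\,(\sigma_k+a)\,g'(\vartheta_i).$$
Hence~$a\in\frac1m\zz$, and there are finitely many such~$z$. Moreover~$q(z)$ determines~$\sigma_k+a$, hence both~$k$ and~$a$.
\end{itemize}
In all cases~$z$ determines~$a$. So the projection of~$C$ to~$L_0$ is a finite disjoint union of compact sets~$Q_\alpha$: the set where~$a=0$, the set where~$a=\nu$, and the individual points where~$0<a<\nu$.

Choose smooth functions~$\beta_\alpha$ on~$X$ with disjoint supports, such that~$\beta_\alpha=1$ on an open neighbourhood~$V_\alpha$ of~$Q_\alpha$. They do not depend on~$\eps$. Put~$V=\bigcup V_\alpha$. By the definition of~$C$ and compactness, there is a~$d_0>0$ such that
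\begin{equation}\label{eq:distance}
\operatorname{dist}(M'_\eps,\,L_0\setminus V)\geq d_0\qquad\text{for all small }\eps .
\end{equation}
For the same reason, the points of~$L_0\cap M'_\eps\cap V_\alpha$ approach~$Q_\alpha$ as~$\eps\to0$, and their values of~$w$ approach the corresponding value of~$a$.

We claim that, for small~$\eps$, all intersection points in~$V_\alpha$ have the same defect~$\delta_\alpha$. If~$a=0$ or~$a=\nu$, this is~(ii). Otherwise~$Q_\alpha$ is a point, which determines~$i$, $k$ and the integer implicit in~\eqref{eq:meet}. Also~$h\in I_\eps$, because~$0<a<\nu$. As~$\tau_\eps-b_i$ is strictly increasing on~$I_\eps$, there is at most one intersection point in~$V_\alpha$, which proves the claim. We put~$\delta_\alpha=0$ if~$V_\alpha$ contains no intersection point.

\medskip
\emph{Step 4: removing the defects.}
Let~$M$ be the image of~$M'_\eps$ under the time-one flow of
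$$H=\sum_\alpha\delta_\alpha\beta_\alpha .$$
This flow is the identity on~$V$. By~(i), it moves points by less than~$d_0$ when~$\eps$ is small. By~\eqref{eq:distance}, it leaves the intersection with~$L_0$ unchanged. By Lemma~\ref{lem:variation}, it lowers the defects in~$V_\alpha$ by~$\delta_\alpha$. Hence~$L_0\cup M$ is defect-free.
\end{proof}

\section{Construction of monotone Lagrangian surfaces using a spiralling torus}\label{sec:torus}

\subsection{The construction}\label{sec:construction}

\subsubsection*{The fixed Lagrangian}
For~$j\in\zz$ and~$c\in\rr/\zz$, consider the Lagrangian cylinder
$$C(j,c)=\{p_1=jp_2,\ \ j\theta_1+\theta_2=c\}$$
in the open orbit. We use closures of such cylinders, which are visible Lagrangians in the sense of Symington~\cite{Sy}.

In~$\plc$ we have~$p_j=3|z_j|^2/|z|^2-1$ and~$2\pi\theta_j=\arg(z_j/z_0)$. The closures of~$C(1,0)$ and~$C(-2,0)$ are the real projective planes
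$$R_1=\{[x:z:\bar z]\},\qquad R_2=\{[\bar z:x:z]\}\qquad(x\in\rr,\ z\in\cc).$$
Both represent the non-zero mod~$2$ class. They meet transversally at the three points where~$p=0$, $3\theta_1=0$ and~$\theta_2=-\theta_1$. The closure of~$C(0,0)\cup C(0,\frac12)$ is
$$T_1=\{[x_0:z:x_2]\mid x_0,x_2\in\rr,\ x_0^2+x_2^2=2,\ |z|=1\}.$$
This is a monotone torus: the unitary map which replaces~$z_0,z_2$ by~$(z_0\pm iz_2)/\sqrt2$ sends it to~$T_0$.

In~$\drc\times\drc$, let~$A_1,A_2$ be the mod~$2$ classes of the two factors. The closure of~$C(1,0)$ is a sphere~$D$, the graph of a reflection, in the class~$A_1+A_2$. The closure of~$C(2,0)$ is the Klein bottle~$K$ described in~\cite{Ev}; it closes up in a M\"obius band at each of the edges~$p_1=\pm1$. It meets a generic~$\{\mathrm{pt}\}\times\drc$ once and misses~$\{p_2=1\}$, so its class is~$A_1$.

In this section~$L_0$ is one of
$$R_1,\qquad R_1\cup R_2,\qquad T_1,\qquad D,\qquad K,$$
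and~$e\in\{1,2\}$ is the number of its cylinders.

\subsubsection*{The spiral}
In both manifolds, the circle which rotates~$\theta_2$ acts freely on~$Z=\{p_2=0\}$. The quotient~$S$ is a sphere of area~$2$. We regard it as a round sphere with height~$p_1\in[-1,1]$, longitude~$\theta_1$ and equator~$\Gamma=\{p_1=0\}$. The surface~$L_0$ meets~$Z$ transversally along~$e$ circles, one in each cylinder, and~$\pr$ maps each of them diffeomorphically onto~$\Gamma$.

By rotating~$(\theta_1,p_1)$ we obtain cylindrical coordinates~$(s,h)$ on~$S$ in which~$\Gamma$ consists of the poles~$h=\pm1$ and the meridians~$s=0$ and~$s=\frac12$. We choose the rotation so that no double point of~$L_0$ lies over these poles or over~$\Gamma\cap\{h=0\}$. The points~$p_1=\pm1$ are now given by~$h=0$, $s=\pm\frac14$.

Take~$m=2$ and~$n\geq1$. Choose a profile which increases from~$\eps$ to~$\frac n2-\eps$ and satisfies~$\tau_\eps(0)\notin\frac14+\frac12\zz$. Then~$c_\eps$ is a smooth simple closed curve, since it follows a great circle near each pole. It misses the points~$p_1=\pm1$. It bisects the area of~$S$, because the half-turn~$s\mapsto s+\frac12$ exchanges its two sides.

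For small~$\eps$, the curve~$c_\eps$ crosses~$\Gamma$ transversally in~$2n$ points: the two poles, and two points for each of the values~$\frac12,1,\dots,\frac{n-1}2$ of~$\tau_\eps$. The spiral~$M_\eps$ is a Lagrangian torus which bounds a solid torus in~$Z$. It meets~$L_0$ transversally in~$2en$ points.

\subsection{Monotonicity}

\begin{thm}\label{thm:torus}
For every~$n\geq0$ and every row of the following table, there is a monotone Lagrangian surface in~$X$ with the given mod~$2$ class and Euler characteristic.
$$\begin{array}{c|c|c|c|c}
X&L_0&e&\text{class}&\chi\\ \hline
\plc&R_1&1&[\drc]&1-4n\\
\plc&R_1\cup R_2&2&0&-4-8n\\
\plc&T_1&2&0&-8n\\
\drc\times\drc&D&1&A_1+A_2&2-4n\\
\drc\times\drc&K&1&A_1&-4n
\end{array}$$
\end{thm}

\begin{proof}
The potentials and defects are computed in the two lemmas below. By Lemma~\ref{lem:L0}, $L_0$ is defect-free, so Lemma~\ref{lem:surgery} gives the case~$n=0$.

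Let~$n\geq1$. We check the hypotheses of Proposition~\ref{prop:spiral}. The circle~$\{h=0\}$ crosses~$\Gamma$ transversally at~$s=0$ and~$s=\frac12$. Hence~$L_0$ is transverse to~$T$ and meets it over these two points. Our choice of coordinates ensures that~$T$, and~$M_\eps$ for small~$\eps$, avoid the double points of~$L_0$.

By Lemma~\ref{lem:arcs}, $M_\eps$ is monotone and the defects depend only on the crossings of~$c_\eps$ with~$\Gamma$. The only crossing with~$\tau_\eps<\frac14$ is one pole, and the only crossing with~$\tau_\eps>\frac n2-\frac14$ is the other. This gives~(ii).

In the hemisphere~$0<s<\frac12$, the arcs of~$c_\eps\setminus\Gamma$ are the parts of the graphs~$s=\tau_\eps(h)-\frac j2$, $0\leq j<n$, which lie in this hemisphere. One side of such an arc has area
$$\int_{-1}^1\min\Bigl\{\tfrac12,\ \max\bigl\{0,\ \tau_\eps(h)-\tfrac j2\bigr\}\Bigr\}\,dh,$$
which tends to~$\frac12$. The same holds in the other hemisphere, by symmetry. By Lemma~\ref{lem:arcs}, the difference between the defects at consecutive crossings tends to zero. There are~$2n$ crossings, so~(i) holds once we normalise the potential of~$M_\eps$ to make one defect vanish.

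Proposition~\ref{prop:spiral} now gives a null-homologous torus~$M$ which meets~$L_0$ in~$2en$ points, with~$L_0\cup M$ defect-free. Lemma~\ref{lem:surgery} turns~$L_0\cup M$ into a monotone surface in the class of~$L_0$. Its Euler characteristic is~$4en$ less than in the case~$n=0$.
\end{proof}

\begin{lem}\label{lem:L0}
Each~$L_0$ has a potential~$f_0$ such that~$f_0^{\tor}=0$ on its cylinders. With this potential, $L_0$ is defect-free.
\end{lem}

\begin{proof}
On~$C(j,c)$ the form~$\sum p_i\,d\theta_i$ vanishes. The tangent plane is the constant plane~$\rr v\oplus i\,v^\perp$, where~$v=(j,1)$, and it has~$\det^2=-1$. So the Gauss map pulls~$\Theta^{\tor}$ back to zero, and~$f_0^{\tor}$ is constant on each cylinder for any potential~$f_0$.

The surfaces~$R_1$, $R_2$ and~$D$ have potentials because their first real homology vanishes. The Klein bottle has one because~$H_1(K;\rr)$ is generated by a loop in its cylinder. In these four cases we subtract a constant to get~$f_0^{\tor}=0$.

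The torus~$T_1$ has a potential since it is monotone. The involution~$\theta_2\mapsto\theta_2+\frac12$ preserves~$T_1$ and~$\Theta$, so it changes the potential by a constant. This constant is zero because the map has order two. The involution also preserves~$\psi$ and exchanges the two cylinders. Hence~$f_0^{\tor}$ takes the same value on both, and we subtract this value.

Finally, the three defects of~$R_1\cup R_2$ vanish by~\eqref{eq:samephase}.
\end{proof}

\begin{lem}\label{lem:arcs}
Let~$c\subset S$ be a smooth simple closed curve which bisects the area, misses the points~$p_1=\pm1$, and is transverse to~$\Gamma$. Then~$\pr^{-1}(c)$ is monotone, and its defect with~$L_0$ at an intersection point depends only on the image of the point in~$c\cap\Gamma$. If an arc of~$c\setminus\Gamma$ with ends~$x,y$ cuts its hemisphere into parts of areas~$a$ and~$1-a$, then
$$|\delta(x)-\delta(y)|=|a-\tfrac12|.$$
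\end{lem}

\begin{proof}
Orient~$c$, and let~$\varphi$ be the angle from~$\partial_{p_1}$ to its tangent vector in the $(p_1,\theta_1)$-plane. The tangent plane of~$\pr^{-1}(c)$ is~$e^{i\varphi}\rr\times i\rr$, with~$\det^2=-e^{2i\varphi}$. So~$\Theta^{\tor}$ pulls back to
$$p_1\,d\theta_1-\frac{d\varphi}{2\pi},$$
which is a form on~$c$. If~$c$ is contractible in the cylinder~$|p_1|<1$, its integral is~$\pm(1-1)=0$. Otherwise the turning number of~$c$ is zero, and~$\int_cp_1\,d\theta_1=0$ because~$c$ bisects the area. In both cases there is a potential~$f$, and~$f^{\tor}$ is a function on~$c$.

At a crossing~$x$, let~$\bar\varphi(x)\in(-\frac\pi2,\frac\pi2)$ be the value of~$\varphi$ modulo~$\pi$. The planes~$e^{i\phi}\rr\times i\rr$ with~$|\phi|<\frac\pi2$ are all transverse to the tangent plane of every cylinder of~$L_0$. For~$\phi=0$, the integral of~$\Theta^{\tor}$ over~$\kappa$ vanishes by~\eqref{eq:samephase}. By continuity in~$\phi$, this integral is~$-\phi/2\pi$ in general. Therefore
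$$\delta=-\frac{\bar\varphi(x)}{2\pi}-f^{\tor}(x)$$
at every intersection point over~$x$.

For an arc~$\gamma$ of~$c\setminus\Gamma$ from~$x$ to~$y$, we obtain
$$\delta(x)-\delta(y)=\int_\gamma p_1\,d\theta_1-\frac1{2\pi}\Bigl(\int_\gamma d\varphi-\bar\varphi(y)+\bar\varphi(x)\Bigr).$$
We may assume that~$a$ is the area of the side of~$\gamma$ which does not contain the point~$p_1=\pm1$. This side is a disk in the cylinder, bounded by~$\gamma$ and a segment of~$\{p_1=0\}$. By Stokes' formula, the first integral is~$\pm a$, with the sign~$+$ if~$\gamma$ runs counterclockwise. By the theorem of turning tangents, the expression in parentheses is~$\pm\pi$, with the same sign.
\end{proof}

\section{Construction of monotone Lagrangian surfaces using a spiralling sphere}\label{sec:sphere}

\subsection{Case of two spheres in~$\drc\times\drc$}

It remains to treat the zero class in~$\drc\times\drc$. Identify each factor with the unit sphere of~$\rr^3$, with~$p=u_3$ and~$2\pi\theta=\arg(u_1+iu_2)$. We now use the circle action with moment map~$p_1-p_2$, and set
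$$Z=\{p_1=p_2\},\qquad h=p_1,\qquad s=\theta_1+\theta_2,\qquad m=1 .$$
Then~$T=T_0$. For a profile which increases from~$0$ to~$n$, the spiral~$M_\eps$ is the graph of the area-reversing diffeomorphism~$(p,\theta)\mapsto(p,\tau_\eps(p)-\theta)$.

Let~$L_0$ be the graph of the reflection~$(u_1,u_2,u_3)\mapsto(u_1,u_3,u_2)$. Both~$L_0$ and~$M_\eps$ are Lagrangian spheres in the class~$A_1+A_2$. In particular, both have potentials.

\begin{thm}\label{thm:sphere}
For every~$n\geq1$ there is a monotone Lagrangian surface in~$\drc\times\drc$ which is null-homologous mod~$2$ and has Euler characteristic~$4-4n$.
\end{thm}

\begin{proof}
The sphere~$L_0$ meets~$Z$ transversally along the circle~$\{(u,u)\mid u_2=u_3\}$. On this circle~$s=2\theta_1$ and~$\sqrt{1-h^2}\,\sin2\pi\theta_1=h$. Its two halves~$\pm u_1\geq0$ therefore project to the curves
$$s=\pm b(h),\qquad b(h)=\frac1\pi\arcsin\frac h{\sqrt{1-h^2}},\qquad|h|\leq\frac1{\sqrt2}.$$
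The function~$b$ is odd and increasing, with values in~$[-\frac12,\frac12]$. In particular, $L_0$ meets~$T_0$ transversally in two points~$y_\pm$, both lying over~$s=0$.

Start with the piecewise affine function~$\tau$ which equals~$0$ for~$h\leq-\eps$, equals~$n(h+\eps)/2\eps$ for~$|h|\leq\eps$, and equals~$n$ for~$h\geq\eps$. The congruences~$\tau(h)\equiv\pm b(h)\pmod1$ have no solution with~$|h|\geq\eps$. For small~$\eps$, both functions~$\tau\mp b$ have positive derivative on~$(-\eps,\eps)$, and on this interval:
\begin{itemize}
\item $\tau-b$ increases from~$b(\eps)$ to~$n-b(\eps)$, which gives~$n-1$ solutions;
\item $\tau+b$ increases from~$-b(\eps)$ to~$n+b(\eps)$, which gives~$n+1$ solutions.
\end{itemize}
Let~$\tau_\eps$ be obtained by smoothing the two corners of~$\tau$, in neighbourhoods so small that the solutions do not change. Then~$M_\eps$ meets~$L_0$ transversally in~$2n$ points, all lying over the affine interval~$I_\eps\subset[-\eps,\eps]$. Exactly one of them has~$\tau_\eps<\frac14$, and exactly one has~$\tau_\eps>n-\frac14$. So condition~(ii) of Proposition~\ref{prop:spiral} holds.

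We turn to~(i). Over~$I_\eps$, the tangent plane of~$M_\eps$ is the constant plane
$$dp_1=dp_2=\frac{2\eps}n\,(d\theta_1+d\theta_2),$$
which tends to the tangent plane of~$T_0$. There~$\Theta^{\tor}$ pulls back to~$h\,ds$, so we can normalise the potential~$f$ of~$M_\eps$ to satisfy~$|f^{\tor}|\leq n\eps$ over~$I_\eps$. The intersection points tend to~$y_\pm$. Their defects thus tend to the defects of the pair~$(L_0,T_0)$ at~$y_\pm$, where~$T_0$ has the potential with~$f^{\tor}=0$.

These two limits are equal. To see this, apply the rotation~$u\mapsto(u_1,-u_3,u_2)$ to the first factor, which does not change their difference. It sends~$L_0$ to the sphere~$D$ of Section~\ref{sec:construction}. It sends~$T_0$ to~$c\times\{p_2=0\}$, where~$c$ is a great circle orthogonal to~$\Gamma$. Lemma~\ref{lem:arcs} applies to the great circles obtained by tilting~$c$ slightly. Since~$c$ cuts each hemisphere into equal parts, the difference of the defects tends to zero with the tilt, and by continuity it vanishes for~$c$.

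After adding a constant to the potential of~$L_0$, both limits are zero, and~(i) holds. Proposition~\ref{prop:spiral} and Lemma~\ref{lem:surgery} give a monotone surface in the class~$2(A_1+A_2)=0$, with Euler characteristic~$2+2-4n$.
\end{proof}

\subsection{Recovering all the topological types}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by the theorems of Audin and of Shevchishin and Nemirovski recalled in the introduction.

For the converse, note first that an orientable Lagrangian surface~$L$ satisfies~$[L]^2=-\chi(L)$ and~$\int_L\omega=0$. As~$b_2^+(X)=1$, this forces~$\chi(L)\geq0$. Hence all our surfaces with~$\chi<0$ are non-orientable, and it is enough to realise each allowed value of~$\chi=2-k$.

In~$\plc$, the non-zero class allows~$\chi=1,-3,-7,\dots$. These values form the first row of Theorem~\ref{thm:torus}. The zero class allows~$\chi=-4,-8,-12,\dots$, which the second and third rows give together.

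In~$\drc\times\drc$, the class~$A_1+A_2$ allows~$\chi=-2,-6,\dots$, given by the fourth row. The class~$A_1$ allows~$\chi=0,-4,\dots$, given by the Klein bottle~$K$ and the fifth row. The class~$A_2$ follows by exchanging the factors. The zero class allows~$\chi=-4,-8,\dots$, given by Theorem~\ref{thm:sphere} with~$n\geq2$.
\end{proof}

\section{Intersections of monotone Lagrangian surfaces}\label{sec:rigid}

\subsection{Stretching the neck}

Let~$Y\subset X$ be a disjoint union of monotone Lagrangian surfaces of negative Euler characteristic. Give~$Y$ a metric of constant negative curvature, scaled so that the unit disk bundle~$D^*Y$ embeds in~$X$ as a small neighbourhood of~$Y$. All closed geodesics are non-contractible and non-degenerate, of Morse index zero.

Let~$B$ be the class of a line in~$\plc$, or of the diagonal in~$\drc\times\drc$. Put~$d=2$ in the first case and~$d=3$ in the second, so that~$B$ has area~$d+1$. We use three standard facts.

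\begin{enumerate}
\item[(a)] For every compatible almost complex structure on~$X$, any~$d$ points lie on a stable holomorphic curve of genus zero in the class~$B$. Indeed, the corresponding Gromov--Witten invariant is~$1$ (see~\cite{MS}).
\item[(b)] Let~$J$ be a generic compatible almost complex structure on~$T^*Y$, cylindrical outside~$D^*Y$. The somewhere injective finite energy spheres with~$r$ punctures which meet the interior of~$D^*Y$ form a manifold of dimension~$r-2$. This is the dimension formula of~\cite{CM} for a surface with all Morse indices zero. Every non-constant finite energy punctured sphere covers a somewhere injective one, which has at most as many punctures.
\item[(c)] Extend~$J$ from~$D^*Y$ to~$X$ and stretch the neck along~$\partial D^*Y$. A subsequence of the curves in~(a) converges to a holomorphic building through the same points \cite{BEHWZ,CM}. Its components are punctured spheres in~$T^*Y$, $\rr\times\partial D^*Y$ and~$X\setminus Y$. They are the vertices of a tree whose edges are nodes or pairs of matched punctures. The non-constant components in~$X\setminus Y$, which we call \emph{outer}, extend to compact surfaces with boundary on~$Y$. Their areas are positive and add up to~$d+1$.
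\end{enumerate}

Each loop in~$Y$ bounds a disk with area in~$\frac12\zz$, and closed surfaces in~$X$ have integral area. So \emph{every outer component has area at least~$\frac12$}.

Now place~$j\geq1$ of the~$d$ points generically in the interior of~$D^*Y$. By~(b) and Sard's theorem, a non-constant sphere in~$T^*Y$ with~$r$ punctures which passes through~$i\geq1$ of them satisfies~$r-2+2i\geq4i$, that is,
\begin{equation}\label{eq:punctures}
r\geq2i+2 .
\end{equation}
Assign each of these~$j$ points to a non-constant component of the building which contains it. Delete from the tree the edges which are nodes, and consider a remaining subtree which carries~$j'\geq1$ of the assigned points.

The valence of a vertex in this subtree is its number of punctures. Its leaves are thus planes. They are outer, since no closed Reeb orbit is contractible in~$T^*Y$. A tree with at least one edge has~$2+\sum(r-2)$ leaves, where the sum runs over the vertices of valence~$r\geq2$. By~\eqref{eq:punctures},
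\begin{equation}\label{eq:planes}
\text{the subtree contains at least $2j'+2$ outer planes.}
\end{equation}

\subsection{Counting the area}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that~$L$ and~$L'$ are disjoint monotone surfaces of negative Euler characteristic. Take~$Y=L\cup L'$, with~$d-1$ points in~$D^*L$ and one point in~$D^*L'$.

If these points are carried by at least two subtrees, \eqref{eq:planes} gives at least~$2d+4$ outer planes. If one subtree carries them all, it contains at least~$2d+2$ outer planes. It also contains a path from a component in~$T^*L$ to a component in~$T^*L'$, and this path passes through an outer component with at least two punctures.

In both cases there are at least~$2d+3$ outer components. Their total area is at least~$d+\frac32$, which contradicts~(c). So~$L$ and~$L'$ intersect.

Next, suppose that~$L$ is disjoint from a closed symplectic ball of capacity~$c$. Take~$Y=L$, with~$D^*L$ disjoint from the ball, and choose the almost complex structure to be standard on the ball. Put~$d-1$ points in~$D^*L$ and the last point at the centre of the ball.

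Some outer component passes through the centre. Its area is at least~$c$, by the monotonicity inequality for holomorphic curves in a ball. By~\eqref{eq:planes}, there are at least~$2d-1$ other outer components. Hence
$$c+\frac{2d-1}2\leq d+1,$$
that is, $c\leq\frac32$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~Abreu and A.~Gadbled, \emph{Toric constructions of monotone Lagrangian submanifolds in $\plc$ and $\drc\times\drc$}, arXiv:1411.6564.

\bibitem{Au} M.~Audin, \emph{Quelques remarques sur les surfaces lagrangiennes de Givental}, J. Geom. Phys. \textbf{7} (1990), 583--598.

\bibitem{Bi} P.~Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom. Funct. Anal. \textbf{11} (2001), 407--464.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

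\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. \textbf{212} (2018), 213--295.

\bibitem{DHL} B.~Dai, C.-I~Ho and T.-J.~Li, \emph{Nonorientable Lagrangian surfaces in rational $4$-manifolds}, Algebr. Geom. Topol. \textbf{19} (2019), 2837--2854.

\bibitem{Ev} J.~D.~Evans, \emph{A Lagrangian Klein bottle you can't squeeze}, arXiv:2009.01546.

\bibitem{FW} S.~Fushida-Hardy and L.~Wakelin, \emph{Constructing Lagrangian surfaces in all symplectic toric $4$-manifolds from multi-grid diagrams}, arXiv:2610.42076.

\bibitem{Gi} A.~B.~Givental, \emph{Lagrangian imbeddings of surfaces and unfolded Whitney umbrella}, Funct. Anal. Appl. \textbf{20} (1986), no.~3.

\bibitem{Ke} A.~Keating, \emph{Families of monotone Lagrangians in Brieskorn--Pham hypersurfaces}, arXiv:2002.00286.

\bibitem{Ma} D.~Matessi, \emph{Lagrangian pairs of pants}, arXiv:1802.02993.

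\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{Mi} G.~Mikhalkin, \emph{Examples of tropical-to-Lagrangian correspondence}, arXiv:1802.06473.

\bibitem{Ne} S.~Nemirovski, \emph{Homology class of a Lagrangian Klein bottle}, Izv. Math. \textbf{73} (2009), no.~4.

\bibitem{Po} L.~Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. \textbf{1} (1991), 198--210.

\bibitem{Se} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. \textbf{20} (2011), 727--769.

\bibitem{Sh} V.~Shevchishin, \emph{Lagrangian embeddings of the Klein bottle and combinatorial properties of mapping class groups}, Izv. Math. \textbf{73} (2009), no.~4.

\bibitem{Sy} M.~Symington, \emph{Four dimensions from two in symplectic topology}, in: Topology and geometry of manifolds, Proc. Sympos. Pure Math. \textbf{71}, Amer. Math. Soc., 2003.

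\bibitem{Va} U.~Varolgunes, \emph{On the equatorial Dehn twist of a Lagrangian nodal sphere}, arXiv:1612.00354.

\end{thebibliography}

\end{document}
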